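\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathscr{B}}\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}\newcommand{\cW}{\mathscr{W}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\bt}{\boxtimes}
\newcommand{\rev}{\mathrm{rev}}\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}\newcommand{\Vect}{\mathrm{Vec}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
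\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\BrPic}{BrPic}
\newcommand{\iEnd}{\underline{\mathrm{End}}}

\title{Quantum subgroups of products of\\ Haagerup--Izumi fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve three classification problems for the Haagerup--Izumi fusion categories of odd order. We find the \'etale algebras in their centers, the simple module categories (``quantum subgroups'') over any Deligne product of them, and the Brauer--Picard group of such a product. Only the fusion rules are assumed, and in the second problem an arbitrary fusion category is allowed as an additional factor. Every quantum subgroup is assembled in a unique way from exceptional module categories, of which each factor has at most one, Morita equivalences between pairs of factors, and one induced module category. For example, the powers of the Haagerup category have $3,14,120,2698,\dots$ quantum subgroups. We also classify the quantum subgroups of the centers themselves, and of the near-group categories of type $\Gamma+|\Gamma|$ of odd order.
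\end{abstract}

\section{Introduction}

Let $G$ be an abelian group of odd order $n>1$. A \emph{Haagerup--Izumi category} for $G$ is a fusion category whose simple objects are $g$ and $g\sigma$ for $g\in G$, with
\[
g\sigma=\sigma g^{-1},\qquad \sigma^2=1+\sum_{g\in G}g\sigma .
\]
We do not ask that it be unitary, or that its pointed part $\cP=\Vect_G^\omega$ have trivial associator. The six-object even part $\cH_2$ of the Haagerup subfactor is an example with $G=\ZZ/3\ZZ$, and there are examples for every odd cyclic group \cite{GSY,Hua}.

A \emph{quantum subgroup} of a fusion category is a simple (semisimple and indecomposable) module category. Grossman and Snyder \cite{GS} proved that $\cH_2$ has exactly three, and that its Brauer--Picard group is trivial. Gannon, Schopieray and Yadav \cite{GSY} extended the first statement to unitary Haagerup--Izumi categories for $\ZZ/n\ZZ$ in which $1+\sigma$ is a Q-system: there is one quantum subgroup for each divisor of $n$, and one more coming from the Q-system.

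These results correspond to listing the subgroups of one simple group. In this paper we do the same for direct products. This includes the case closest to the ADE classification, that of the modular category $Z(\cC)$, which is Morita equivalent to $\cC\bt\cC^\op$. Call a quantum subgroup of a Haagerup--Izumi category \emph{exceptional} if it is not induced from $\cP$. For a set of indices $I$ we write $\cC_I$ for the Deligne product of the $\cC_i$ with $i\in I$.

\begin{theorem}\label{thm:main}
Let $\cC_1,\dots,\cC_r$ be Haagerup--Izumi categories of odd order with pointed parts $\cP_i$, and let $\cD$ be any fusion category. Each $\cC_i$ has at most one exceptional quantum subgroup. The quantum subgroups of $\cC_1\bt\dots\bt\cC_r\bt\cD$ are in bijection with the ways of dividing $\{1,\dots,r\}$ into sets $X$, $I$, $J$ and some unordered pairs, and then choosing, up to equivalence,
\begin{enumerate}
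\item[(a)] for each $i\in X$, an exceptional quantum subgroup of $\cC_i$;
\item[(b)] for each pair $\{i,j\}$, a Morita equivalence between $\cC_i$ and $\cC_j^\op$;
\item[(c)] a module category $\cN$ over $\cP_I\bt\cC_J\bt\cD$ which is simple over $\cP_I\bt\cD$.
\end{enumerate}
The quantum subgroup is the Deligne product of the module categories in (a) and (b) with the module category over $\cC_I\bt\cC_J\bt\cD$ induced from $\cN$. If $\cD$ is integral, then $J$ is empty.
\end{theorem}

When $\cD$ is trivial or pointed, the choices in (c) are given by subgroups and $2$-cochains \cite{Ost2}. The exceptional quantum subgroup of $\cC$ exists exactly when $1+\sigma$ is a connected separable algebra in the dual of $\cC$ with respect to some induced module category. These duals are again Haagerup--Izumi categories. For the Haagerup category the answer takes the following form.

\begin{theorem}\label{thm:haag}
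Let $t_m$ be the number of elements of order at most $2$ in the symmetric group $S_m$. The category $\cH_2^{\bt r}$ has exactly
\[
\sum_{s=0}^r\binom rs\,t_{r-s}\prod_{i=0}^{s-1}(3^i+1)
\]
quantum subgroups, and its Brauer--Picard group is $S_r$.
\end{theorem}

The case $r=1$ is the theorem of \cite{GS}. The case $r=2$ concerns the module categories over the Haagerup center, which were studied by Chinburg and Nikshych \cite{CN}.

Both theorems rest on a classification of \'etale algebras in a larger family of braided categories. Let $\cZ$ be a nondegenerate braided fusion category with a connected \'etale algebra $A$. We call $(\cZ,A)$ a \emph{near-group pair} if the $A$-modules form a near-group category of type $\Gamma+|\Gamma|$, with $|\Gamma|>1$ odd, and the local modules form its pointed part. The center of every Haagerup--Izumi category of odd order gives such a pair. So does every near-group category of type $\Gamma+|\Gamma|$ of odd order; these exist for all $\Gamma$ with at most two generators \cite{RW}. In general $\cZ$ is not a center.

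\begin{theorem}\label{thm:etale}
Let $(\cZ,A)$ be a near-group pair. The connected \'etale algebras in $\cZ$ are $1$, one algebra containing $A$ for each isotropic subgroup of $\Gamma$, and at most one other. The last of these, if it exists, is Lagrangian, and then $\Gamma$ is the direct product of two Lagrangian subgroups.
\end{theorem}

The restriction to odd order is a real one. The Haagerup--Izumi category for $\ZZ/2\ZZ\times\ZZ/2\ZZ$ has $30$ quantum subgroups \cite{Gro}, of which only $6$ are induced. Categories of even order enter our results only as the factor $\cD$. We also do not know whether the necessary condition on $\Gamma$ in Theorem \ref{thm:etale} is sufficient.

As in \cite{GS}, we pass repeatedly between algebras and their modules. The difference is that we start from a commutative algebra in $\cZ$, whose dimension is severely limited by Galois conjugation, and only then look at the algebras that it determines in a fusion category. For products we use the analogue of Goursat's lemma due to Davydov, Nikshych and Ostrik \cite{DNO}. The outcome resembles Scott's lemma on subdirect products of simple groups.

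Section 2 collects background material. In Section 3 we prove Theorem \ref{thm:etale}, and in Section 4 we prove Theorem \ref{thm:main}. In Section 5 we compute Brauer--Picard groups and prove Theorem \ref{thm:haag}. Section 6 applies the results to centers and to near-group categories.

\section{Background}

\subsection{Algebra objects and \'etale algebras}

We work over $\CC$. We write $\dim$ for the Frobenius--Perron dimension, and $(X,Y)$ for the dimension of $\Hom(X,Y)$. The dimension of a fusion category is an algebraic integer, and none of its Galois conjugates has larger absolute value \cite[\S8]{ENO05}. If $U$ is a group of invertible objects, then $R_U$ denotes their sum.

All algebras are separable. An algebra $Q$ is \emph{connected} if $(1,Q)=1$. It is then simple as a module over itself, so every unital homomorphism out of $Q$ is injective. The invertible summands of $Q$ occur once each, and they form the group of those $g$ for which $g\otimes Q\cong Q$ as right $Q$-modules.

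A commutative algebra in a braided category is called \emph{\'etale}. Let $E$ be a connected \'etale algebra in a braided fusion category $\cZ$. We use the following facts from \cite[\S3]{DMNO}.
\begin{itemize}
\item The $E$-modules form a fusion category $\cZ_E$ of dimension $\dim\cZ/\dim E$. The free module functor is central and surjective, and every surjective central functor arises in this way. Its right adjoint forgets the action and multiplies dimensions by $\dim E$.
\item The local modules form a braided subcategory $\cZ_E^0$. The \'etale algebras in $\cZ_E^0$ correspond to the \'etale algebras in $\cZ$ containing $E$.
\item If $\cZ$ is nondegenerate, then so is $\cZ_E^0$, its dimension is $\dim\cZ/(\dim E)^2$, and $Z(\cZ_E)\cong\cZ\bt(\cZ_E^0)^\rev$. If $\cZ_E^0=\Vect$, then $E$ is called \emph{Lagrangian}.
\end{itemize}
A nondegenerate pointed braided category is given by a quadratic form $q$ on an abelian group. Its connected \'etale algebras are the $R_U$ with $U$ isotropic, meaning that $q|_U=1$.

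\begin{lemma}\label{lem:split}
If $F$ is a central functor and $E$ is \'etale, then $F(E)$ is a direct sum of connected algebras, indexed by the primitive idempotents of the commutative algebra $\Hom(1,F(E))$.
\end{lemma}
\begin{proof}
The algebra $\Hom(1,F(E))$ is semisimple because $F(E)$ is separable. Its elements are central in $F(E)$, by naturality of the half-braiding and commutativity of $E$.
\end{proof}

\subsection{Translating between module categories and Lagrangian algebras}

The simple module categories $\cM$ over a fusion category $\cC$ are in bijection with the Lagrangian algebras $L_\cM$ in $Z(\cC)$, and $Z(\cC)_{L_\cM}$ is the dual category of $\cM$ \cite[Proposition 4.8]{DMNO}. The algebra $L_\cM$ represents the functor $Y\mapsto\Hom(Y\otimes-,\id_\cM)$, where $\Hom$ is taken among module functors. As an algebra in $\cC$,
\begin{equation}\label{eq:full}
L_\cM\cong\bigoplus_{x\in\mathrm{Irr}(\cM)}\iEnd(x);
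\end{equation}
see \cite{Dav,Shi}. By Ostrik's theorem \cite{Ost1}, any one of these connected summands determines $\cM$, and hence $L_\cM$.

Let $\cP\subset\cC$ be a fusion subcategory. The relative center $Z_\cP(\cC)$ has dimension $\dim\cP\dim\cC$. It is the category of modules over a connected \'etale algebra $A_\cP\in Z(\cC)$, and the local modules form $Z(\cP)$. The algebras $A_\cP$ are precisely the \'etale subalgebras of $L_\cC$, and $\dim A_\cP=\dim\cC/\dim\cP$ \cite[Theorem 4.10 and its proof]{DMNO}.

\begin{lemma}\label{lem:induce}
Let $\cN$ be a simple $\cP$-module category, and let $L\supset A_\cP$ be the algebra corresponding to $L_\cN\in Z(\cP)$. Then $L$ is the Lagrangian algebra of the induced module category $\cC\bt_\cP\cN$.
\end{lemma}
\begin{proof}
The action $L\otimes A_\cP\to L$ exhibits $L_\cN$ as a quotient of the image of $L$ in $Z_\cP(\cC)$. So for $x\in\cN$ simple, $\iEnd(x)$ is a connected summand of $L$ in $\cC$. Its modules in $\cC$ form $\cC\bt_\cP\cN$.
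\end{proof}

\begin{lemma}\label{lem:components}
Let $\cM$ be a simple module category over $\cC\bt\cD$. The number of simple components of $\cM$ as a $\cD$-module category is $(L_\cC\bt1,L_\cM)$.
\end{lemma}
\begin{proof}
This number is the dimension of the endomorphism space of the $\cD$-module functor $\id_\cM$. The forgetful functor from $\cC\bt\cD$-module functors to $\cD$-module functors has the left adjoint $T\mapsto\bigoplus_{Y\in\mathrm{Irr}(\cC)}Y\otimes T(\bar Y\otimes-)$. It sends $\id_\cM$ to $L_\cC\otimes-$.
\end{proof}

For an \'etale algebra $E$ and a fusion subcategory $\cS$, the largest subobject $E\cap\cS$ of $E$ lying in $\cS$ is \'etale \cite[\S3.1]{DNO}.

\begin{theorem}[{\cite[\S3.2]{DNO}}]\label{thm:dno}
Connected \'etale algebras $E$ in a product $\cZ\bt\cW$ of braided fusion categories correspond to the following data, up to isomorphism: connected \'etale algebras $E_1\in\cZ$ and $E_2\in\cW$, a fusion subcategory $\cS\subset\cZ_{E_1}^0$, and a braided embedding $\phi\colon\cS^\rev\to\cW_{E_2}^0$. Here $E_1=E\cap\cZ$, $E_2=E\cap\cW$, and $E=\bigoplus_{Y\in\mathrm{Irr}(\cS)}\bar Y\bt\phi(Y)$.
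\end{theorem}

If $\cZ$ and $\cW$ are nondegenerate, a dimension count shows that $E$ is Lagrangian exactly when $\cS=\cZ_{E_1}^0$ and $\phi$ is an equivalence. When moreover $E_1$ and $E_2$ are trivial, we write $E=D(\phi)$. The algebras $D(\phi)$ in $Z(\cC)\bt Z(\cD)$ correspond to the Morita equivalences between $\cC$ and $\cD^\op$ \cite[\S5]{ENO10}.

\subsection{Near-group pairs}

Let $\Gamma$ be an abelian group of odd order $N>1$. A near-group category $\cK$ of type $\Gamma+N$ has simple objects $\gamma\in\Gamma$ and $\rho$, with $\rho^2=R_\Gamma+N\rho$. Put $d=\dim\rho$ and $v=2+d$. Then $d$ is irrational, $d^2=N+Nd$, and $\dim\cK=Nv$. Writing $'$ for Galois conjugation in $\mathbb{Q}(d)$, we have
\begin{equation}\label{eq:galois}
d'=-\frac d{1+d},\qquad v'=\frac v{1+d},\qquad v+v'=vv'=N+4 .
\end{equation}
Since $\rho^2$ contains every simple object, $\cK$ has no nontrivial grading. Hence an element of $\Gamma$ has at most one lift to $Z(\cK)$.

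For a near-group pair $(\cZ,A)$ we put $\cK=\cZ_A$ and $\cB=\cZ_A^0$. The braiding of $\cB$ is given by a nondegenerate quadratic form $q$ on $\Gamma$, and we have $\dim A=v$ and $\dim\cZ=Nv^2$. A subgroup $U\subset\Gamma$ is Lagrangian if it is isotropic and $|U|^2=N$.

The next lemma is a version of Izumi's passage from Haagerup--Izumi categories to near-group categories \cite{Iz17,GSY}.

\begin{lemma}\label{lem:HI}
If $\cC$ is a Haagerup--Izumi category of odd order $n$, then $(Z(\cC),A_\cP)$ is a near-group pair with $N=n^2$.
\end{lemma}
\begin{proof}
The relation $g\sigma=\sigma g^{-1}$ shows that the class of $\omega$ is invariant under inversion \cite[\S2.1]{Iz18}. The alternation of $\omega$, a character of $\Lambda^3G$, therefore equals its own inverse. It is trivial because $n$ is odd, and so $Z(\cP)$ is pointed \cite{GMN}.

Let $\delta=\dim\sigma$, so that $\delta^2=1+n\delta$. Conjugation by $G$ is transitive on the objects $g\sigma$. So a simple object of $Z_\cP(\cC)$ outside $Z(\cP)$ lies over a multiple of $\sum_g g\sigma$, and has dimension at least $n\delta$. Since $\dim Z_\cP(\cC)=n^2+n^2\delta^2$, there is exactly one such object, and its dimension is $n\delta$. Finally, $(n\delta)^2=n^2+n^2(n\delta)$ gives its fusion rule.
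\end{proof}

\section{\'Etale algebras and algebra objects in a near-group pair}

In this section we fix a near-group pair $(\cZ,A)$ and classify the connected \'etale algebras in $\cZ$. The argument has three steps. First, Galois conjugation shows that the image of a nontrivial \'etale algebra in $\cK$ has exactly two connected summands. Next we de-equivariantize by the invertible part of a summand, and Bessel's inequality leaves only one possibility which does not come from $\cB$. Last, we compare two algebras of this remaining kind and find that they are the same.

Let $F\colon\cZ\to\cK$ be the free module functor. By a theorem of Thornton \cite[Theorem IV.3.6]{Tho}, $\cK$ is Galois conjugate to a pseudo-unitary category. Our statements are invariant under Galois conjugation, so we assume that $\cK$ is pseudo-unitary. Then so are $\cZ$ and the categories $\cZ_E$, and we use their positive spherical structures. Connected algebras are then symmetric Frobenius algebras, connected \'etale algebras have trivial twist, and the twist of a local module is that of its underlying object \cite{FRS,KO}.

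For $Y\in\cZ$ we have $\dim Y=a+cd$, where $a$ is the number of invertible summands of $F(Y)$ and $c=(\rho,F(Y))$. The integers $a$ and $c$ are determined by $\dim Y$.

\begin{lemma}\label{lem:simples}
We have $A=1+b$ with $b$ simple and $F(b)=1+\rho$. Every other simple object of $\cZ$ has dimension $2+d$ or an integer multiple of $d$. Each $\gamma\neq1$ in $\Gamma$ is simple as an object of $\cZ$.
\end{lemma}
\begin{proof}
The simple objects with $a>0$ are the summands of the modules $\gamma\in\Gamma$, regarded as objects of $\cZ$. Each $\gamma$ has dimension $2+d$ in $\cZ$. So it is either simple, or the sum of an invertible object $u$ and a simple object of dimension $1+d$. The second case occurs for $\gamma=1$. Whenever it occurs, $u\bt1$ and $1\bt\gamma$ are both lifts of $\gamma$ to $Z(\cK)=\cZ\bt\cB^\rev$. They must be isomorphic, and so $\gamma=1$.
\end{proof}

\begin{lemma}\label{lem:simplecat}
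The only fusion subcategories of $\cZ$ are $\Vect$ and $\cZ$. The algebra $A$ has no nontrivial automorphism.
\end{lemma}
\begin{proof}
Every simple object other than $1$ has $c>0$, so a nontrivial subcategory $\cS$ surjects onto $\cK$. Thus $\dim\cS=Nv\dim(A\cap\cS)$, and if $\cS$ is proper then $\dim\cS=Nv$. In that case its centralizer has dimension $\dim\cZ/\dim\cS=v$. This is impossible, since the centralizer is also proper and nontrivial, and $N>1$.

Endomorphisms of the algebra $A$ correspond to algebra maps $F(A)\to1$. The connected summands of $F(A)$ are $1$ and $1+\rho$, so there is only one such map.
\end{proof}

\begin{lemma}\label{lem:dim}
Let $E\neq1$ be a connected \'etale algebra in $\cZ$. Then $(b,E)=1$, and $\dim E=kv$ for an integer $k$ with $k^2\mid N$.
\end{lemma}
\begin{proof}
Let $e=(b,E)$, let $m$ be the number of simple summands of $E$ of dimension $2+d$, and let $c_0d$ be the total dimension of the summands with $a=0$. Then $\dim E=a+cd$ with $a=1+e+2m$ and $c=e+m+c_0$. By \eqref{eq:galois}, the dimension of $\cZ_E^0$ and its conjugate are
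\[
\frac{Nv^2}{(a+cd)^2}\qquad\text{and}\qquad\frac{Nv^2}{(a+(a-c)d)^2}.
\]
The first is at least the second, so $|a+(a-c)d|\geq a+cd$. This forces $2c\leq a$, that is, $e+2c_0\leq1$. Hence $c_0=0$ and $e\leq1$.

Suppose that $e=0$. Then $\dim E=1+mv$ is coprime to $v$, so $N/(1+mv)^2$ is an algebraic integer. The norm of $1+mv$ is $1+m(m+1)(N+4)$, and it must divide $N$. Thus $m=0$ and $E=1$, which was excluded. So $e=1$ and $\dim E=kv$ with $k=m+1$. Now $\dim\cZ_E^0=N/k^2$ is an integer.
\end{proof}

We next describe the de-equivariantizations of $\cK$. Suppose that a subgroup $U\subset\Gamma$ lifts to a Tannakian subcategory of $Z(\cK)$. Let $\cK_U$ be the fusion category of $R_U$-modules in $\cK$, and let $\Psi\colon\cK\to\cK_U$ be the free module functor. The dual group $\hat U$ acts on $\cK_U$ by tensor autoequivalences, and $\Hom(\Psi X,\Psi Y)=\bigoplus_{u\in U}\Hom(X,Y\otimes u)$ is the decomposition into eigenspaces \cite[\S4]{DGNO}. The following lemma holds for any near-group category of type $\Gamma+N$ with $N$ odd.

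\begin{lemma}\label{lem:KU}
Let $k=|U|$. The invertible objects of $\cK_U$ form the group $G=\Gamma/U$. There are $k$ other simple objects, they are self-dual, and their sum is $S=\Psi\rho$. The group $G$ acts transitively on them, with stabilizer $H$ of order $h=N/k^2$. Each of them satisfies
\[
g\sigma=\sigma g^{-1},\qquad\sigma^2=R_H+hS .
\]
In particular, $\cK_U$ is a Haagerup--Izumi category when $k^2=N$.
\end{lemma}
\begin{proof}
The algebra $\End(\Psi\rho)$ is a twisted group algebra of $U$. Duality gives an anti-automorphism of it which commutes with $\hat U$, and so preserves the grading. Its commutator bicharacter is therefore its own inverse, and hence trivial. Thus $\Psi\rho$ is a sum of $k$ distinct simple objects permuted transitively by $\hat U$. They have the irrational dimension $d/k$. The remaining simple objects are the $\Psi\gamma$, which form $\Gamma/U$.

Let $\sigma$ and $\tau$ be noninvertible simple objects. The dimension of $\tau\bar\sigma$ is not an integer multiple of $d/k$, so $\tau\bar\sigma$ has an invertible summand. This proves transitivity, and gives $|H|=|G|/k=h$.

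Given $g$, choose $\theta\in\hat U$ with $\theta(\sigma)=g\sigma$. As $\theta$ fixes the invertible objects and $G$ is abelian, $\theta(\tau)=g\tau$ for all noninvertible simple $\tau$. Taking duals gives $g\bar\tau=\theta(\bar\tau)=\bar\tau g^{-1}$. Duality fixes one of the noninvertible simple objects, because $k$ is odd, and by this relation it fixes all of them. Finally, $\sigma^2$ is invariant under conjugation by $G$, which is transitive on the summands of $S$. So $\sigma^2=R_H+jS$ for some $j$, and dimensions give $j=h$.
\end{proof}

\begin{lemma}\label{lem:bessel}
Let $Q$ be a connected algebra in $\cK_U$ whose only invertible summand is $1$, and let $\alpha$ be the number of its other simple summands. Then either $k\mid\alpha$, or $h=1$ and $\alpha\equiv\pm1\pmod k$.
\end{lemma}
\begin{proof}
The fusion ring acts on the real vector space having the simple right $Q$-modules as an orthonormal basis, and duals act as adjoints. Let $x$ be the module $Q$. The vectors $gx$ are orthonormal. The element $\pi=1-R_G/|G|$ is a self-adjoint idempotent which commutes with $\sigma$ and kills $S$. Therefore
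\[
\|\sigma\pi x\|^2=\langle R_H\pi x,x\rangle=1-h/|G|=1-1/k .
\]
For a summand $\tau$ of $S$ put $m(\tau)=(\tau,Q)$. Then $\langle\sigma\pi x,gx\rangle=m(g^{-1}\sigma)-\alpha/k$. Bessel's inequality gives
\[
\frac hk\sum_{\{\tau,\tau'\}}\bigl(m(\tau)-m(\tau')\bigr)^2
=h\sum_\tau\Bigl(m(\tau)-\frac\alpha k\Bigr)^2\leq\frac{k-1}k,
\]
where the first sum is over unordered pairs. If $m$ is constant, then $k\mid\alpha$. Otherwise at least $k-1$ pairs contribute. It follows that $h=1$, that all values of $m$ but one are equal, and that the remaining value differs from them by $1$.
\end{proof}

An isotropic subgroup $U$ spans a Tannakian subcategory of $\cB^\rev\subset Z(\cK)$, so these lemmas apply to it. The functor $\Psi F$ is then central and surjective. The corresponding \'etale algebra is the algebra $A_U\supset A$ determined by $R_U\in\cB$. When $U$ is Lagrangian, $\Psi F$ identifies $\cZ$ with $Z(\cK_U)$.

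\begin{lemma}\label{lem:summands}
Let $E$ and $k$ be as in Lemma \ref{lem:dim}. Then $F(E)$ is the sum of two connected algebras $E_i=R_{U_i}+\alpha_i\rho$, where the $U_i$ are isotropic and
\[
|U_1|+|U_2|=2k,\qquad\alpha_1+\alpha_2=k .
\]
For any isotropic $U$, the algebra $\Psi E_i\in\cK_U$ is a sum of $j=|U\cap U_i|$ connected algebras. In each of them the invertible summands form the image of $U_i$ in $\Gamma/U$, and there are $\alpha_i|U|/j$ other simple summands.
\end{lemma}
\begin{proof}
We have $(1,F(E))=(A,E)=2$, so Lemma \ref{lem:split} gives the decomposition. The two equations say that $\dim E=2k+kd$. If $\gamma\in U_i$, then $\gamma$ has a summand in common with $E$ in $\cZ$. Its twist $q(\gamma)$ is therefore $1$.

The space $\Hom(1,\Psi E_i)$ has dimension $j$, and its $\hat U$-invariant part $\Hom(1,E_i)$ has dimension $1$. So there are $j$ connected summands, permuted transitively by $\hat U$. Since $\hat U$ fixes the invertible objects, the last statement follows from Lemma \ref{lem:KU}.
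\end{proof}

\begin{definition}
A connected \'etale algebra in $\cZ$ is \emph{exceptional} if it is neither $1$ nor one of the $A_U$.
\end{definition}

\begin{lemma}\label{lem:shape}
If $E$ is exceptional, then $N=n^2$ is a square and $E$ is Lagrangian. Both $U_1$ and $U_2$ are Lagrangian, and after reordering $\alpha_1=1$ and $\alpha_2=n-1$.
\end{lemma}
\begin{proof}
Suppose that $\alpha_i=0$. Regard $E_i$ as an algebra in $\cZ$. By adjunction it receives algebra maps from $A$ and from $E$, and these are injective. By Lemma \ref{lem:simples} it contains each of $1$ and $b$ just once. So the image of $A$ lies in the image of $E$. Then $E$ contains $A$, and is not exceptional.

Thus both $\alpha_i$ are positive. Order them so that $|U_1|\geq|U_2|$; then $0<\alpha_1<k\leq|U_1|$. Apply Lemma \ref{lem:bessel} with $U=U_1$ to a connected summand of $\Psi E_1$. We find that $N=n^2$ with $n=|U_1|$, and that $\alpha_1$ is $1$ or $n-1$. Now $k$ divides $n$ and $k>n/2$. Hence $k=n=|U_2|$, and $(\dim E)^2=Nv^2$.
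\end{proof}

In the next two lemmas $\cC$ is a pseudo-unitary Haagerup--Izumi category for a group $G$ of odd order $n>1$, and $\sigma$ is any noninvertible simple object. We put $\delta=\dim\sigma$.

\begin{lemma}\label{lem:graph}
Let $Q=1+\sigma$ be a connected algebra in $\cC$. It has $n+1$ simple modules, namely $gx$ for $g\in G$ and one more $y$, and
\[
\sigma x=x+y,\qquad\sigma y=R_Gx+(n-1)y .
\]
In particular, every $\iEnd(gx)$ and $\iEnd(y)$ has a noninvertible summand.
\end{lemma}
\begin{proof}
Let $x=Q$. We have $(\sigma x,\sigma x)=(\sigma^2,Q)=2$, while $(\sigma x,gx)$ is $1$ for $g=1$ and $0$ otherwise. So $\sigma x=x+y$ with $y$ simple and not of the form $gx$. For $g\neq1$ we have $(\sigma gx,\sigma x)=(\sigma^2g,Q)=1$, which says that $g^{-1}y=y$. Expanding $\sigma^2x$ gives the formula for $\sigma y$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $Q=1+\sigma$ and $Q'=R_H+R_H\sigma$ be connected algebras in $\cC$, where $H$ is a subgroup of $G$. Then $H$ is trivial and $Q\cong Q'$ as algebras.
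\end{lemma}
\begin{proof}
Since $(Q,Q')=2$, the $Q$-$Q'$ bimodule $Q\otimes Q'$ is the sum of two distinct simple bimodules $Z_1$ and $Z_2$. We compute the weights $w_i=\dim Z_i/\dim(Q\otimes Q')$ in two ways.

\emph{Counting modules.} The group $G$ has exactly two orbits on the simple right $Q'$-modules. Indeed, $\sigma$ acts on the span of the orbit sums by an irreducible nonnegative integer matrix satisfying $\sigma^2=1+n\sigma$. The eigenvalue $\delta$ is simple by the Perron--Frobenius theorem, and so its conjugate is simple too.

Let $x'$ be the right module $Q'$. Then $(\sigma x',gx')=(g^{-1}\sigma,Q')$. So as a right module, $Q\otimes Q'=x'+\sigma x'$ consists of two copies of $x'$ and some objects of the other orbit. Each $Z_i$ contains $x'$, because $x'$ generates $Q\otimes Q'$ as a bimodule. The objects of the other orbit all have the same dimension. Hence there is a \emph{rational} number $\lambda$ with
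\begin{equation}\label{eq:weights}
w_1=\frac{1+\lambda(\delta-1)}{1+\delta},\qquad w_2=\frac{1+(1-\lambda)(\delta-1)}{1+\delta}.
\end{equation}

\emph{Convolution on $Q'$.} Write $m,\eta,\Delta,\epsilon$ for the symmetric Frobenius structure of $Q$, normalized by $\epsilon\eta=1$, and use primes for $Q'$. Give $\End(Q')$ the convolution product $f*f'=m'(f\otimes f')\Delta'$. The map $\id*f$ is a left module map, hence a scalar, and symmetry shows that this scalar is $\tr f$. So $\tr$ is multiplicative for $*$.

For $g\in H$ let $e_g$ and $f_g$ be the projections of $Q'$ onto $g$ and $g\sigma$. The fusion rules and multiplicativity of the trace give $e_g*f_l=f_{gl}$ and $f_l*e_g=f_{lg^{-1}}$. We also have
\[
f_1*f_1=\delta e_1+\sum_{l\in H}c_lf_l
\]
for some scalars $c_l$. This element commutes with every $e_g$. As $|H|$ is odd, the $c_l$ are all equal to one number $c'$, and taking traces gives $c'=(\delta-1)/|H|$. The corresponding number for $Q$ is $c=\delta-1$.

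\emph{Convolution from $Q$ to $Q'$.} Choose inclusions $i\colon\sigma\to Q$ and $i'\colon\sigma\to Q'$ so that the pairings $\epsilon m(i\otimes i)$ and $\epsilon'm'(i'\otimes i')$ are equal. Let $p$ and $p'$ be the corresponding projections, and let $\kappa\colon1\to\sigma\otimes\sigma$ be the copairing dual to the common pairing. Put $\mu=pm(i\otimes i)$ and $\mu'=p'm'(i'\otimes i')$. The Frobenius relation gives $(p\otimes p)\Delta i=(\mu\otimes\id)(\id\otimes\kappa)$, and similarly for $Q'$. Thus, for the bilinear form
\[
\beta(\nu,\nu')=\nu\circ(\nu'\otimes\id)(\id\otimes\kappa)\in\End(\sigma)=\CC
\]
on $\Hom(\sigma\otimes\sigma,\sigma)$, we have $c=\beta(\mu,\mu)$ and $c'=\beta(\mu',\mu')$.

The convolution algebra $\Hom(Q,Q')$ is spanned by its unit $\eta'\epsilon$ and by $\varphi=i'p$, and
\[
\varphi*\varphi=\delta\,\eta'\epsilon+c''\varphi,\qquad c''=\beta(\mu',\mu).
\]
Since $\Hom(\sigma\otimes\sigma,\sigma)$ is one-dimensional, $c''^2=cc'=(\delta-1)^2/|H|$.

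The map $f\mapsto(\id\otimes m')(\id\otimes f\otimes\id)(\Delta\otimes\id)$ identifies this convolution algebra with the bimodule endomorphisms of $Q\otimes Q'$. The trace of the image of $f$ is $\dim Q\dim Q'\cdot\epsilon'f\eta$, because the partial traces of $m'$ and $\Delta$ are $(\dim Q')\epsilon'$ and $(\dim Q)\eta$. So the eigenvalues $z_i$ of $\varphi$ on the $Z_i$ satisfy $w_1z_1+w_2z_2=0$. They also satisfy $z_1+z_2=c''$ and $z_1z_2=-\delta$. Therefore
\begin{equation}\label{eq:skew}
\frac{(w_1-w_2)^2}{w_1w_2}=\frac{c''^2}\delta=\frac{(\delta-1)^2}{|H|\delta}.
\end{equation}

\emph{Comparison.} Substitute \eqref{eq:weights} into \eqref{eq:skew}, and use $(\delta-1)^2=2+(n-2)\delta$. This gives
\[
|H|(1-2\lambda)^2\delta=\delta+\lambda(1-\lambda)\bigl(2+(n-2)\delta\bigr).
\]
Since $\delta$ is irrational, $\lambda(1-\lambda)=0$, and then $|H|=1$. One of the $Z_i$ is thus equal to $Q'$ as a right module. The left action on it is an algebra map $Q\to Q'$. This map is injective, and so it is an isomorphism.
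\end{proof}

The following statement contains Theorem \ref{thm:etale}.

\begin{theorem}\label{thm:exceptional}
There is at most one exceptional algebra in $\cZ$, and it is Lagrangian. It exists if and only if there is a Lagrangian subgroup $U$ such that $1+\sigma$ is a connected algebra in $\cK_U$. In that case $U$ is unique and has a Lagrangian complement in $\Gamma$.
\end{theorem}
\begin{proof}
Let $E$ be exceptional, and take $U=U_1$ as in Lemma \ref{lem:shape}. By Lemma \ref{lem:summands}, the connected summands of $\Psi E_1$ have the form $1+\sigma$. By \eqref{eq:full} and Lemma \ref{lem:graph}, $\Psi F(E)$ has $n+1$ connected summands. By Lemma \ref{lem:summands} it has $n+|U_1\cap U_2|$. So $\Gamma=U_1\times U_2$.

Conversely, let $U$ be Lagrangian and let $Q=1+\sigma$ be a connected algebra in $\cK_U$. Let $L\in\cZ=Z(\cK_U)$ be the Lagrangian algebra of its module category. For any isotropic $V$, the algebra $F(A_V)$ has $R_V$ as a summand. So $\Psi F(A_V)$ has a connected summand consisting of invertible objects. By Lemma \ref{lem:graph}, $\Psi F(L)$ has none. Thus $L$ is exceptional.

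Keep $U$, $Q$ and $L$, and let $E$ be any exceptional algebra, with $E_1=R_{U_1}+\rho$. Let $H$ be the image of $U_1$ in $\Gamma/U$. By Lemma \ref{lem:summands}, each connected summand of $\Psi E_1$ consists of $R_H$ and $|H|$ noninvertible simple objects. These form one $H$-orbit, since $H$ acts freely and stabilizes the summand. As $\Psi\rho$ contains $\sigma$, one of the summands is $Q'=R_H+R_H\sigma$. Lemma \ref{lem:unique} shows that $U_1=U$ and $Q'\cong Q$. By \eqref{eq:full}, $E\cong L$.
\end{proof}

\section{Quantum subgroups of products}

We now classify the connected \'etale algebras in $\cZ_1\bt\dots\bt\cZ_r\bt\cW$, where the $(\cZ_i,A_i)$ are near-group pairs and $\cW$ is any nondegenerate braided fusion category. Theorem \ref{thm:main} is a translation of the Lagrangian case. We write $\cB_i$ for the category of local $A_i$-modules, and $L_i$ for the exceptional algebra in $\cZ_i$ when there is one.

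\begin{lemma}\label{lem:subcat}
A fusion subcategory $\cS$ of $\cZ_1\bt\dots\bt\cZ_r\bt\cW$ contains $\cZ_i$ as soon as it has a simple object whose $i$th component is not $1$.
\end{lemma}
\begin{proof}
Let $Y$ be such an object. Its $i$th component is not invertible, by Lemma \ref{lem:simples}. So $Y\otimes\bar Y$ contains a nontrivial simple object of $\cZ_i$. Now apply Lemma \ref{lem:simplecat}.
\end{proof}

\begin{lemma}\label{lem:matching}
Let $E$ be a connected \'etale algebra in $\cZ_1\bt\dots\bt\cZ_r$ with $E\cap\cZ_i=1$ for all $i$. Then $E$ is a product of algebras $D(\phi)\in\cZ_i\bt\cZ_j$ over some disjoint pairs $\{i,j\}$.
\end{lemma}
\begin{proof}
By induction, $E'=E\cap(\cZ_1\bt\dots\bt\cZ_{r-1})$ has this form. Its category of local modules is the product of the unpaired $\cZ_j$ with $j<r$. By Theorem \ref{thm:dno}, $E$ is obtained from $E'$ by choosing a fusion subcategory $\cS\subset\cZ_r$ and embedding $\cS^\rev$ in this product. If $\cS=\Vect$, then $E=E'$. Otherwise $\cS=\cZ_r$. Its image has no proper nontrivial subcategories, so by Lemma \ref{lem:subcat} it is one of the unpaired $\cZ_j$. This adds the pair $\{j,r\}$.
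\end{proof}

For a set of indices $I$ put $\cW_I=\cB_I\bt\cW$. Let $J$ be disjoint from $I$, let $E_0$ be a connected \'etale algebra in $\cW_I$, and let $\psi\colon\cZ_J^\rev\to(\cW_I)^0_{E_0}$ be a braided embedding. Theorem \ref{thm:dno} gives an \'etale algebra in $\cZ_J\bt\cW_I$. We regard it as an algebra in $\cZ_J\bt\cZ_I\bt\cW$ containing the $A_i$ for $i\in I$, and denote it by $E(I,J,E_0,\psi)$.

\begin{theorem}\label{thm:product}
Every connected \'etale algebra in $\cZ_1\bt\dots\bt\cZ_r\bt\cW$ has the form
\[
E=\Bigl(\mathop{\bt}_{i\in X}L_i\Bigr)\bt\Bigl(\mathop{\bt}_{\{i,j\}}D(\phi_{ij})\Bigr)\bt E(I,J,E_0,\psi),
\]
where $X$, $I$, $J$ and the pairs $\{i,j\}$ are disjoint, and the unit is placed in the unused factors. These sets, and the isomorphism classes of the $\phi_{ij}$ and of $(E_0,\psi)$, are determined by $E$. The algebra is Lagrangian if and only if every index is used and $\psi$ is an equivalence. If $\cW$ is integral, then $J$ is empty.
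\end{theorem}
\begin{proof}
Let $X$ be the set of $i$ with $E\cap\cZ_i=L_i$, let $I$ be the set of $i$ with $E\cap\cZ_i\supset A_i$, and let $T$ be the set of remaining indices. By Theorem \ref{thm:etale}, $E\cap\cZ_i=1$ for $i\in T$.

Pass to the local modules over the $L_i$ for $i\in X$ and the $A_i$ for $i\in I$. The $L_i$ are Lagrangian, so they split off as factors, and we are left with a connected \'etale algebra $\tilde E$ in $\cZ_T\bt\cW_I$. By Lemma \ref{lem:matching}, $\tilde E\cap\cZ_T$ is a product of algebras $D(\phi_{ij})$. These are Lagrangian in $\cZ_i\bt\cZ_j$, so they also split off. What remains is an algebra in $\cZ_{T'}\bt\cW_I$ which meets $\cZ_{T'}$ trivially, where $T'\subset T$ is the set of unpaired indices. By Lemma \ref{lem:subcat}, the fusion subcategories of $\cZ_{T'}$ are the $\cZ_J$ with $J\subset T'$. Theorem \ref{thm:dno} now gives $J$, $E_0$ and $\psi$, as well as the criterion for being Lagrangian.

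Applied to an algebra of the displayed form, this procedure returns the data we started with. It also respects isomorphisms. Indeed, for $i\in I$ the subalgebra $A_i$ is the sum of the isotypic components of $1$ and $b_i$ in $E$, by Lemma \ref{lem:dim}, and it has no automorphisms, by Lemma \ref{lem:simplecat}. So an isomorphism between two such algebras is a map of $A_i$-modules.

If $\cW$ is integral, then so is $(\cW_I)^0_{E_0}$, and none of the $\cZ_j^\rev$ embeds in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:HI} we may take $\cZ_i=Z(\cC_i)$, $\cB_i=Z(\cP_i)$ and $\cW=Z(\cD)$. By Lemma \ref{lem:induce}, the exceptional quantum subgroups of $\cC_i$ correspond to the exceptional algebras in $\cZ_i$, so there is at most one. Theorem \ref{thm:exceptional} gives the criterion for its existence stated in the introduction, since the $\cK_U$ with $U$ Lagrangian are the duals of the induced module categories.

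Now consider the Lagrangian algebras in Theorem \ref{thm:product}. Deligne products of module categories correspond to products of Lagrangian algebras, and the first two kinds of factor give (a) and (b). The pairs $(E_0,\psi)$ correspond to the Lagrangian algebras $L_\cN$ in $\cZ_J\bt Z(\cP_I\bt\cD)$ with $L_\cN\cap\cZ_J=1$. By Lemma \ref{lem:induce}, $E(I,J,E_0,\psi)$ belongs to the module category induced from $\cN$.

It remains to see that $L_\cN\cap\cZ_J=1$ if and only if $\cN$ is simple over $\cP_I\bt\cD$. By Lemma \ref{lem:components}, the number of components of $\cN$ is $(L_{\cC_J},L_\cN\cap\cZ_J)$. This is $1$ if the intersection is trivial. If it is not, then by Lemmas \ref{lem:dim} and \ref{lem:matching} the intersection contains some $b_i$ or some $D(\phi_{ij})$. In the second case it contains $b_i\bt b_j$: the equivalence $\phi_{ij}$ preserves dimensions, and Lemma \ref{lem:simples} characterizes $b$ by its dimension. Both $b_i$ and $b_i\bt b_j$ occur in $L_{\cC_J}$, which contains the product of the $A_j$. So there are at least two components.
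\end{proof}

\section{The Brauer--Picard group and the powers of the Haagerup category}

Here we determine the Morita autoequivalences of a product, and then specialize to $\cH_2$. Recall that $\BrPic(\cC)$ is the group of braided autoequivalences of $Z(\cC)$ \cite[Theorem 1.1]{ENO10}.

\begin{theorem}\label{thm:brpic}
Let $\cC_1,\dots,\cC_s$ be Haagerup--Izumi categories of odd order, no two of them Morita equivalent, and let $\cD$ be an integral fusion category. Then
\[
\BrPic\bigl(\cC_1^{\bt r_1}\bt\dots\bt\cC_s^{\bt r_s}\bt\cD\bigr)\cong\prod_{i=1}^s\bigl(\BrPic(\cC_i)\wr S_{r_i}\bigr)\times\BrPic(\cD).
\]
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:simplecat} and \ref{lem:subcat}, the factors $Z(\cC_i)$ of the center are its minimal non-integral fusion subcategories. A braided autoequivalence therefore permutes them, and it preserves their common centralizer $Z(\cD)$. Two factors can be exchanged exactly when the corresponding fusion categories are Morita equivalent. Finally, a braided functor on a Deligne product is determined up to isomorphism by its restrictions to the factors.
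\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:haag}]
By \cite{GS}, the group $\BrPic(\cH_2)$ is trivial, the pointed part of $\cH_2$ is $\Vect_{\ZZ/3\ZZ}$, and $1+\sigma$ is a connected algebra. So $\cH_2$ has an exceptional quantum subgroup, and Theorem \ref{thm:brpic} gives $\BrPic(\cH_2^{\bt r})=S_r$. The opposite of the Haagerup subfactor has the same principal graphs, so by its uniqueness $\cH_2^\op\cong\cH_2$. Hence there is exactly one Morita equivalence between $\cH_2$ and $\cH_2^\op$.

Apply Theorem \ref{thm:main} with $\cD=\Vect$. There are $\binom rs$ sets $I$ of size $s$, and $t_{r-s}$ ways to divide the other indices into $X$ and pairs. The choices in (a) and (b) are unique. The choices in (c) correspond to the Lagrangian subspaces of the split quadratic space $\mathbb{F}_3^{2s}$, and there are $\prod_{i=0}^{s-1}(3^i+1)$ of these.
\end{proof}

\section{Centers and near-group categories}

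We finish with two more applications of Theorem \ref{thm:product}. For a near-group pair, let $\varepsilon\in\{0,1\}$ be the number of exceptional algebras. Let $\ell$ be the number of Lagrangian subgroups of $(\Gamma,q)$, and let $\ell_2$ be that of $(\Gamma,q)\times(\Gamma,q^{-1})$.

\begin{corollary}\label{cor:center}
If $(\cZ,A)$ is a near-group pair, then the fusion category $\cZ$ has exactly
\[
|\Aut^{\mathrm{br}}(\cZ)|+\ell_2+\varepsilon(2\ell+1)
\]
quantum subgroups. This applies to the center of any Haagerup--Izumi category of odd order.
\end{corollary}
\begin{proof}
We count the Lagrangian algebras in $Z(\cZ)=\cZ\bt\cZ^\rev$. The category $\cZ^\rev$ also belongs to a near-group pair, with form $q^{-1}$ and the same $\varepsilon$. In Theorem \ref{thm:product}, the pair $\{1,2\}$ gives the first term, $I=\{1,2\}$ gives the second, and the cases with $X$ nonempty give the third.
\end{proof}

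\begin{example}
Let $p$ be an odd prime, and let $\cC$ be an untwisted Haagerup--Izumi category for $\ZZ/p\ZZ$ in which $1+\sigma$ is a connected algebra. Such categories are constructed in \cite{GSY,Hua}. Then $\varepsilon=1$, $\ell=2$ and $\ell_2=2(p+1)$. So the modular category $Z(\cC)$ has $|\BrPic(\cC)|+2p+7$ quantum subgroups.
\end{example}

For unitary categories the next lemma follows from the description of the center in \cite{Iz01,EG}; see also \cite{SWY} for the structure of near-group centers. We give a proof from the fusion rules.

\begin{lemma}\label{lem:neargroup}
Every near-group category $\cK$ of type $\Gamma+N$, with $N=|\Gamma|>1$ odd, is $\cZ_A$ for a near-group pair $(\cZ,A)$.
\end{lemma}
\begin{proof}
The multiples of $\rho$ form a rank one module category over the pointed part $\cP$. So $\cP=\Vect_\Gamma$, and $Z(\cP)$ has $N$ invertible objects over each $\gamma\in\Gamma$. The induction of $\gamma$ to $Z(\cK)$ is the sum of these $N$ objects, regarded as $A_\cP$-modules in $Z(\cK)$. Each has dimension $2+d$ there.

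The endomorphism algebra of the induction has dimension $\sum_{Y\in\mathrm{Irr}(\cK)}(\gamma,Y\gamma\bar Y)=N+1$. If all $N$ summands were simple, this dimension would be congruent to $N$ modulo $2$. So one of them is not simple. Each of its simple summands lies over an object containing $\gamma$, and hence one of these has dimension $1$. Thus every $\gamma$ lifts to $Z(\cK)$, and the lifts span a pointed braided subcategory $\cS$ with group $\Gamma$.

The symmetric center of $\cS$ is given by a subgroup $U$ of odd order, so it is Tannakian. The objects of $\cS$ descend to the center of $\cK_U$, so $g\sigma=\sigma g$ in $\cK_U$. By Lemma \ref{lem:KU} we also have $g\sigma=\sigma g^{-1}$. So $\Gamma/U$ acts trivially on the $|U|$ noninvertible simple objects. It also acts transitively, and so $U$ is trivial.

Therefore $Z(\cK)=\cZ\bt\cS$, where $\cZ$ is the centralizer of $\cS$ \cite{Mug}. The dimension $Nv^2$ of $\cZ$ is irrational, so the central functor $\cZ\to\cK$ is surjective. Hence $\cK=\cZ_A$ with $\dim A=v$. The subcategory $\cZ_A^0$ of $\cK$ has dimension $N$, so it is $\cP$.
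\end{proof}

Theorem \ref{thm:product} therefore describes the quantum subgroups of every Deligne product of odd-order Haagerup--Izumi categories and odd-order near-group categories of type $\Gamma+|\Gamma|$: one absorbs the pointed factors of the centers into $\cW$. For a single factor we obtain the following.

\begin{corollary}
Let $\cK$ be a near-group category of type $\Gamma+|\Gamma|$, with $|\Gamma|>1$ odd. Its quantum subgroups are those induced from $\Vect_\Gamma$, which are pairwise inequivalent, and exactly $\varepsilon\ell$ others. If $(\Gamma,q)$ is not the direct product of two Lagrangian subgroups, then all of them are induced.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:product} to $Z(\cK)=\cZ\bt\cB^\rev$. The algebra $A$ is an \'etale subalgebra of $L_\cK$ of dimension $v$, so it is $A_\cP$. By Lemma \ref{lem:induce}, the Lagrangian algebras with $I=\{1\}$ give the induced module categories. Those with $X=\{1\}$ are the products of the exceptional algebra with a Lagrangian algebra in $\cB^\rev$. The last statement follows from Theorem \ref{thm:etale}.
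\end{proof}

\end{document}
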